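\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper, total={6in, 8.5in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\title{A degree argument for the Klein-four congruence\\ of the Casson invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Scaduto and Stoffregen related the 2-divisibility of the Casson invariant of a non-trivial admissible $U(2)$ bundle to the number of its Klein-four connections. We give a short proof of their theorem. The invariant is written as the degree of a map between finite-dimensional manifolds, and the equivariant transversality theory of the original proof is replaced by an elementary consequence of Sard's theorem.
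\end{abstract}

\section{Introduction}

Fix a closed, connected, oriented 3-manifold $Y$ and a \emph{non-trivial admissible} $U(2)$ bundle $E$ on it. The condition means that $x=w_2(E)$ is not the reduction of a torsion class in $H^2(Y;\Z)$, or equivalently that $x$ is non-zero on some closed oriented surface in $Y$ \cite[Lemma 1.1]{BD}. The Casson invariant $\lambda(Y,E)$ is half the Euler characteristic of Floer's instanton homology $I_*(Y,E)$. Thus $2\lambda(Y,E)$ counts projectively flat connections with signs, after a small perturbation. Put
\[
H=H^1(Y;\Z_2),\qquad b_1(2)=\dim H,
\]
and let $v_Y(E)$ be the number of unordered triples $\{a,b,c\}$ in $H$, repetitions allowed, such that
\begin{equation}\label{eq:triple}
a+b+c=0,\qquad ab+bc+ac=x.
\end{equation}
We give a new proof of the main result of \cite{SS}.

\begin{theorem}[Scaduto--Stoffregen]\label{thm:main}
Let $Y$ and $E$ be as above.
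\begin{enumerate}
\item[(i)] If $b_1(2)\geq 2$, then $2^{3-b_1(2)}\lambda(Y,E)$ is an integer, and
\[
2^{3-b_1(2)}\lambda(Y,E)\equiv v_Y(E) \pmod 2.
\]
In particular, $2^{b_1(2)-3}$ divides $\lambda(Y,E)$ when $b_1(2)\geq 3$.
\item[(ii)] If $b_1(2)\leq 2$, then $v_Y(E)=0$.
\end{enumerate}
\end{theorem}

\noindent As in \cite{SS}, the congruence comes from counting orbits of $H$. The difficulty is to achieve non-degeneracy without losing this symmetry. Our approach is to let $H$ act on the perturbations too. Traces of holonomy $f_1,\ldots,f_N$ are preserved by $H$ up to sign. The critical points of all the functionals $\mathrm{CS}+\sum s_if_i$, for small $s\in\R^N$, form an $N$-manifold $Z$ on which $H$ acts, and $2\lambda(Y,E)$ is the degree of the equivariant map $s:Z\to\R^N$. We compute this degree by deforming the map to
\[
(s_1-t_1f_1,\;\ldots,\;s_N-t_Nf_N).
\]
The deformed map is equivariant for every $t$, and has non-degenerate zeros for almost every $t$. In effect, we perturb the Chern--Simons functional by $\frac12\sum t_if_i^2$.

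\bigskip
\noindent\textbf{Relation to earlier work.} The orbit count was introduced by Ruberman and Saveliev \cite{RS} for homology 3-tori, and extended to all $Y$ in \cite{SS}. Both papers use $H$-invariant holonomy perturbations. This requires them to prescribe Hessians of perturbations in the directions normal to each stratum of the action, a property called abundancy. In \cite{SS}, abundancy is taken from \cite[Prop.~5.2]{RS} for stabilizers of order at most two. For stabilizers of order four it is proved by passing to a four-fold cover and applying results of Herald \cite{H}. The genericity argument of \cite[\S5]{RS} then finishes the proof. For more recent and more general treatments of equivariant transversality in gauge theory, see \cite{ME,BZ}.

None of this is used below. We need no Hessians of trace functions, no covering spaces, and no separate transversality arguments for the different stabilizers. The analytic input is the non-equivariant theory that defines $\lambda(Y,E)$, together with the index formula. It is stated in Section \ref{sec:degree}.

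Lemma \ref{lem:stab} and the persistence of Klein-four connections are from \cite{SS}, and Lemma \ref{lem:span} is standard. We include their proofs. Lerario \cite{L} showed that adding a generic $\sum t_iy_i^2$ to a function makes it Morse, and Lemma \ref{lem:sard} is a version of his result for maps that need not be gradients. Dividing by a coordinate before applying Sard's theorem is also the device in Gromes' proof of Borsuk's theorem \cite{G}. The charts in Proposition \ref{prop:Z} imitate the familiar mixed coordinates on a Lagrangian submanifold of $\R^{2N}$ \cite{A}. What is new here is the reduction of Theorem \ref{thm:main} to Lemma \ref{lem:sard}.

\bigskip
\noindent\textbf{Outline.} Section \ref{sec:stab} describes the stabilizers and proves part (ii). Section \ref{sec:degree} constructs $Z$. Part (i) is proved in Section \ref{sec:arg}, apart from a transversality statement which is supplied in Section \ref{sec:trans}.

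\section{Stabilizers and Klein-four connections}\label{sec:stab}

Let $P=\mathfrak{su}(E)$ be the adjoint $SO(3)$ bundle, and let $\C$ be its space of $L^2_k$ connections, for some fixed $k\geq 3$. These correspond to connections on $E$ with a fixed determinant, and flat ones correspond to projectively flat ones. The gauge group $\G$ of $P$ fits into an exact sequence
\[
1\longrightarrow \G_0\longrightarrow \G\overset{\eta}{\longrightarrow} H\longrightarrow 1,
\]
where $\G_0$ is the image of the determinant one gauge group of $E$, and $\eta(u)$ is the obstruction to lifting $u$ to $SU(2)$; see \cite{BD}. Let $\C^*$ be the connected open set of \emph{irreducible} connections, those with trivial stabilizer in $\G_0$. Then $H$ acts on the Hilbert manifold $\B=\C^*/\G_0$.

A connection is reducible exactly when its holonomy lies in a circle $SO(2)$. If such a connection were flat, then $P$ would split as $\R\oplus L$ with $L$ a flat complex line bundle, and $x$ would be the reduction of the torsion class $c_1(L)$. So the compact space $\M$ of flat connections modulo $\G_0$ lies in $\B$.

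\begin{lemma}\label{lem:stab}
Every stabilizer of the $H$-action on $\B$ has order $1$, $2$ or $4$. Exactly $v_Y(E)$ orbits have stabilizer of order $4$.
\end{lemma}

\begin{proof}
For $A\in\C^*$, the stabilizer $\Gamma_A\subset\G$ is the centralizer in $SO(3)$ of the holonomy of $A$. As $\Gamma_A\cap\G_0$ is trivial, $\eta$ maps $\Gamma_A$ isomorphically onto the stabilizer of $[A]$ in $H$. Thus $\Gamma_A$ consists of commuting involutions, and in some basis it lies in the group $V_4$ of diagonal matrices in $SO(3)$. This proves the first claim.

Since $V_4$ is its own centralizer, $\Gamma_A$ has order $4$ exactly when $(P,A)$ is a sum of three flat real line bundles. Such sums are classified by the unordered triple $\{a,b,c\}$ of first Stiefel--Whitney classes. An $SO(3)$ bundle on $Y$ is determined by $w_2$, so the sum is isomorphic to $P$ exactly when \eqref{eq:triple} holds. The connection is then irreducible, being flat. As $\B/H=\C^*/\G$, the second claim follows.
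\end{proof}

\noindent The connections with $\Gamma_A\cong V_4$ are called \emph{Klein-four connections}.

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Suppose $b_1(2)\leq 2$ and $\{a,b,c\}$ satisfies \eqref{eq:triple}. None of $a,b,c$ is zero, since otherwise the associated flat connection would be reducible. Hence they are distinct, and $H=\{0,a,b,c\}$. Orientability of $Y$ gives $a^2b+ab^2=\mathrm{Sq}^1(ab)=0$, so
\[
xa=(a^2+ab+b^2)a=a^3.
\]
By symmetry $xw=w^3$ for all $w\in H$. Take $w$ dual to an oriented surface on which $x$ is non-zero. Then $xw\neq0$, whereas $w^2=0$ because $w$ has an integral lift. This is a contradiction.
\end{proof}

\section{The Casson invariant as a degree}\label{sec:degree}

Let $\gamma:S^1\times D^2\to Y$ be an embedded solid torus. Trivialize $P$ over it, so that the holonomies along the loops $\gamma_z=\gamma(\,\cdot\,,z)$ lift to $SU(2)$. For a bump form $\mu\geq0$ on $D^2$ of integral $1$, define the \emph{trace function}
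\[
f_\gamma(A)=\int_{D^2}\operatorname{Tr}\operatorname{Hol}_{\gamma_z}(A)\,\mu(z).
\]
We have $|f_\gamma|\leq 2$. A lift of $u\in\G$ to $SU(2)$ changes by the sign $(-1)^{\eta(u)[\gamma]}$ on going around $\gamma_z$, and so
\[
f_\gamma(uA)=(-1)^{\eta(u)[\gamma]}f_\gamma(A).
\]
Given trace functions $f_i=f_{\gamma_i}$ for $1\leq i\leq N$, let $w\in H$ act on $\R^N$ by multiplying the $i$th coordinate by $(-1)^{w[\gamma_i]}$. Then $f=(f_1,\ldots,f_N):\B\to\R^N$ is equivariant. The $L^2$ gradient of $\mathrm{CS}+\sum s_if_i$, suitably normalized, is the $P$-valued 1-form
\[
\xi(A,s)=\star F_A+\sum s_i\nabla f_i(A),
\]
and for $u\in\G$ it satisfies
\begin{equation}\label{eq:equiv}
\xi(uA,\eta(u)s)=u\,\xi(A,s).
\end{equation}

We use the following standard facts. The first three make up the definition of $\lambda(Y,E)$; see \cite{T}, \cite[\S\S5.5--5.6]{D} and \cite[\S3]{KM}.

\begin{enumerate}
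\item[(a)] The gradient $\xi$ is a smooth section of the Hilbert bundle over $\B\times\R^N$ with fiber $\ker d_A^*\subset L^2_{k-1}$. Its derivative in the $\B$ direction, the Hessian $K_{A,s}$, is $L^2$ self-adjoint and Fredholm of index zero. If $A$ is flat, then $\ker K_{A,0}=H^1(Y;A)$.
\item[(b)] The solutions of $\xi=0$ in $(\C/\G_0)\times\R^N$ project properly to $\R^N$. In particular, those with $s$ small lie in any given neighborhood of $\M\times\{0\}$.
\item[(c)] Where $K_{A,s}$ is invertible there is a grading $\gr(A,s)\in\Z_2$, which changes along paths in $\C^*\times\R^N$ by the spectral flow of $K$. If $s$ is small and $K_{A,s}$ is invertible at all solutions $[A]$ of $\xi(A,s)=0$, then $2\lambda(Y,E)$ is the sum of $(-1)^{\gr(A,s)}$ over these solutions.
\item[(d)] The spectral flow from $(A,s)$ to $(uA,\eta(u)s)$ is even. Indeed, it is the index of the anti-self-duality operator for the $SO(3)$ bundle on $S^1\times Y$ obtained as the mapping torus of $u$, and this index is $-2p_1$.
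\end{enumerate}

\begin{lemma}\label{lem:span}
There are trace functions $f_1,\ldots,f_N$ whose differentials span the dual of $H^1(Y;A)$ for every $[A]\in\M$.
\end{lemma}

\begin{proof}
The condition says that $(K_{A,0},df)$ is injective, which is open in $[A]$. As $\M$ is compact, it suffices to fix a flat $A$ and show that a class $\alpha\in H^1(Y;A)$ killed by every $df_\gamma$ is zero.

Lift the holonomy of $A$ to $\rho:\Pi\to SU(2)\subset\HH$, where $\Pi$ is a central extension of $\pi_1(Y)$ by $\pm1$. Represent $\alpha$ by a cocycle $\zeta$ with values in $\operatorname{Im}\HH$. The corresponding variation of holonomy is $\dot\rho(g)=\zeta(g)\rho(g)$, and our assumption is that $\re\dot\rho=0$. Extend $\rho$ and $\dot\rho$ linearly to $\R[\Pi]$, so that
\[
\dot\rho(rr')=\dot\rho(r)\rho(r')+\rho(r)\dot\rho(r').
\]
By irreducibility the image of $\rho$ is a non-commutative subalgebra, hence all of $\HH$. If $\rho(r)=0$, then $\re\big(\dot\rho(r)\rho(r')\big)=\re\dot\rho(rr')=0$ for all $r'$, and so $\dot\rho(r)=0$. Therefore $\dot\rho=\delta\circ\rho$ for a derivation $\delta$ of $\HH$. Every such derivation is $[q,\,\cdot\,]$ for some $q\in\operatorname{Im}\HH$. Thus $\zeta(g)=q-\rho(g)q\rho(g)^{-1}$ is a coboundary.
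\end{proof}

\noindent Only the homotopy classes of the $\gamma_i$ matter here, so the tori may be placed to suit any of the usual conventions for holonomy perturbations. Fix such $f_i$, let $B_\epsilon\subset\R^N$ be the open ball of small radius $\epsilon$ about $0$, and set
\[
Z=\{([A],s)\in\B\times B_\epsilon:\ \xi(A,s)=0\},\qquad \Phi:Z\to B_\epsilon,\quad \Phi([A],s)=s.
\]
By \eqref{eq:equiv} the group $H$ acts on $Z$, and $\Phi$ is equivariant. By (b), $\Phi$ is proper.

\begin{prop}\label{prop:Z}
For small $\epsilon$, the space $Z$ is a smooth $N$-manifold, covered by finitely many charts $(y_1,\ldots,y_N)$ in which each $y_i$ is either $s_i$ or $f_i$. It can be oriented so that $\deg\Phi=2\lambda(Y,E)$, and so that each $w\in H$ changes the orientations of $Z$ and $\R^N$ by the same sign.
\end{prop}

\begin{proof}
Let $[A]\in\M$ and $K=K_{A,0}$. Choose $I\subset\{1,\ldots,N\}$ so that the $df_i$ with $i\in I$ form a basis of $(\ker K)^*$. Put $y_i=f_i$ for $i\in I$, and $y_i=s_i$ otherwise. The derivative of $(\xi,y)$ at $([A],0)$ is Fredholm of index zero. A vector $(\alpha,\dot s)$ in its kernel has $\dot s_i=0$ for $i\notin I$, and satisfies
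\[
K\alpha+\sum_{i\in I}\dot s_i\nabla f_i=0,\qquad df_i(\alpha)=0\quad(i\in I).
\]
Pairing the first equation with $\ker K$ gives $\dot s=0$. Then $\alpha\in\ker K$, and the remaining equations give $\alpha=0$. By the inverse function theorem, $Z$ is cut out transversely near $([A],0)$, with $y$ as a chart. Finitely many of these charts cover $\M\times\{0\}$, and by (b) they cover $Z$ once $\epsilon$ is small.

The orientation is the usual one. Let $\Lambda$ be the determinant line bundle of the family $K_{A,s}$. By (c), it has an orientation equal to $(-1)^{\gr}$ times the canonical one wherever $K_{A,s}$ is invertible. By (d), this orientation is $\G$-invariant. Along $Z$, the exact sequence
\[
0\longrightarrow\ker K_{A,s}\longrightarrow TZ\overset{d\Phi}{\longrightarrow}\R^N\longrightarrow\operatorname{coker}K_{A,s}\longrightarrow0
\]
gives an $H$-equivariant isomorphism $\det TZ\cong\Lambda\otimes\det\R^N$. This orients $Z$, with the stated behavior under $H$. The regular points of $\Phi$ are those where $K_{A,s}$ is invertible, and the local degree there is $(-1)^{\gr}$. So $\deg\Phi=2\lambda(Y,E)$ by (c).
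\end{proof}

\section{The argument modulo transversality}\label{sec:arg}

For $t\in\R^N$ with $|t|<\epsilon/4$, define
\[
\Phi_t:Z\to\R^N,\qquad \Phi_t([A],s)=\big(s_1-t_1f_1(A),\;\ldots,\;s_N-t_Nf_N(A)\big).
\]
Since $H$ acts on $s_i$ and $f_i$ by the same sign, $\Phi_t$ is equivariant. The following is proved in the next section.

\begin{prop}\label{prop:regular}
For almost every such $t$, zero is a regular value of $\Phi_t$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Since $|f_i|\leq2$, the zeros of all the maps $\Phi_t$ lie in the compact subset of $Z$ where $|s|\leq\epsilon/2$. By homotopy invariance, each $\Phi_t$ has the same degree over $0$ as $\Phi_0=\Phi$. Choose $t$ as in Proposition \ref{prop:regular}. Then $2\lambda(Y,E)$ is the signed count of the finite $H$-set $\Phi_t^{-1}(0)$, and by Proposition \ref{prop:Z} the signs are constant on orbits. A zero $([A],s)$ is determined by $[A]$, so $\Phi_t^{-1}(0)$ embeds equivariantly in $\B$.

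Its image contains every Klein-four connection $A$. To see this, put $s_i=t_if_i(A)$. Each $u\in\Gamma_A$ fixes $A$, so $\eta(u)$ fixes $f(A)$ and $s$. By \eqref{eq:equiv}, the $P$-valued 1-form $\xi(A,s)$ is then fixed by $\Gamma_A\cong V_4$. But $V_4$ fixes no non-zero vector in $\R^3$. Hence $\xi(A,s)=0$, and $([A],s)$ is a zero of $\Phi_t$.

By Lemma \ref{lem:stab}, the zero set therefore has exactly $v_Y(E)$ orbits of size $2^{b_1(2)-2}$, and the sizes of the other orbits are divisible by $2^{b_1(2)-1}$. We conclude that
\[
2\lambda(Y,E)\equiv 2^{b_1(2)-2}\,v_Y(E)\pmod{2^{b_1(2)-1}},
\]
and it remains to divide by $2^{b_1(2)-2}$.
\end{proof}

\section{Establishing transversality}\label{sec:trans}

The last step involves neither connections nor group actions.

\begin{lemma}\label{lem:sard}
Let $U\subset\R^N$ be open and $\sigma:U\to\R^N$ smooth. For almost every $\tau\in\R^N$, zero is a regular value of
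\[
y\longmapsto\big(\sigma_1(y)-\tau_1y_1,\;\ldots,\;\sigma_N(y)-\tau_Ny_N\big).
\]
\end{lemma}

\begin{proof}
Fix $I\subset\{1,\ldots,N\}$ with complement $J$. Let $U_I$ be the set of $y\in U$ whose non-zero coordinates are exactly those in $I$, an open subset of $\R^I$. The sets $U_I$ cover $U$, so it suffices to show that the set of $\tau$ for which there is a degenerate zero in $U_I$ is null. This set is $\sigma$-compact, hence measurable, and we may apply Fubini's theorem to $\tau=(\tau_I,\tau_J)$.

Define $\phi:U_I\to\R^I$ by $\phi_i=\sigma_i/y_i$. By Sard's theorem almost every $\tau_I$ is a regular value of $\phi$. Fix one. Whatever $\tau_J$ is, the zeros in $U_I$ lie in the countable set $\phi^{-1}(\tau_I)$. At a point $y$ of this set, the Jacobian determinant
\[
\det\big(\partial_l\sigma_i-\tau_i\delta_{il}\big)_{1\leq i,l\leq N}
\]
is a polynomial in $\tau_J$. Its coefficient of $\prod_{j\in J}(-\tau_j)$ is the minor
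\[
\det\big(\partial_l\sigma_i-\tau_i\delta_{il}\big)_{i,l\in I}=\det\big(y_i\,\partial_l\phi_i\big)_{i,l\in I}\neq0,
\]
where an empty determinant is $1$. Countably many non-zero polynomials vanish only on a null set of $\tau_J$, and this proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:regular}]
We may assume that all $t_i$ are non-zero, and work in one of the finitely many charts $y$ of Proposition \ref{prop:Z}. If $y_i=f_i$, put $\sigma_i=s_i$ and $\tau_i=t_i$. If $y_i=s_i$, put $\sigma_i=f_i$ and $\tau_i=1/t_i$. In either case the $i$th component $s_i-t_if_i$ of $\Phi_t$ is a non-zero constant multiple of $\sigma_i-\tau_iy_i$. The substitution $t\mapsto\tau$ is a diffeomorphism of $(\R\setminus\{0\})^N$, and so preserves null sets. Now apply Lemma \ref{lem:sard}.
\end{proof}

\end{document}
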